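\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{bm,mathrsfs,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Finitely supertranslated Kerr black hole and the recovery of its soft hair from its perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite supertranslation shifts the quasinormal modes of a black hole by an angle-dependent time and leaves their frequencies unchanged.
The mode amplitudes are unknown, so it is not clear that this shift can be told apart from a different excitation of a different black hole.
We prove that it can, for any spin and in any Bondi frame.
If a ringdown contains one oscillating mode, then its curvature waveform on an arbitrarily small open piece of null infinity fixes the velocity of the hole, its spin axis and spin parameter, and the supertranslation in the observed directions up to a time translation.
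An explicit formula gives the soft hair.
The hair is also fixed by the complete waveform of any transient linear perturbation sourced inside a worldtube, although a periodic waveform may fail to fix it.
We find the exact rate at which a supertranslation spreads a mode over high multipoles.
Finally, five detectors can never reveal the hair in the quadrupolar ringdown of a Schwarzschild black hole, while six generically determine their relative time shifts once three frequencies are resolved.
\end{abstract}

\maketitle

\section{Introduction}

The no-hair theorem leaves a stationary vacuum black hole with two parameters, its mass and its spin.
An observer at null infinity needs more information to describe it.
The symmetries there form the Bondi-Metzner-Sachs (BMS) group \cite{BMS}, which contains the angle-dependent time shifts called supertranslations.
These are tied to the memory effect \cite{SZ}, and they endow a black hole with soft hair \cite{HPS}.
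A generic collapse or merger is therefore expected to leave a finitely supertranslated remnant \cite{CL}.

The effect of a given supertranslation $\beta$ on the ringdown is understood.
Hou, Lin and Zhu \cite{HLZ} showed that the quasinormal modes of a finitely supertranslated Schwarzschild black hole follow from the standard ones by $u\to u+\beta$, so that the spectrum is the same.
They suggested detecting $\beta$ by comparing phases at several interferometers.
The transformation of a general waveform under the full BMS group is given in Ref.~\cite{Boyle}, and the mode mixing it causes in the Kerr ringdown was studied in Refs.~\cite{KB,MZ}.
In particular, Kelly and Baker \cite{KB} examined small supertranslations as an explanation of the mixing seen in simulations.
The images of finitely supertranslated Kerr black holes were obtained in Ref.~\cite{HZ}.

The converse problem is to find $\beta$.
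In numerical relativity it is solved with BMS charges \cite{MZ,Mitman,Khairnar} or with the late-time offset of the strain \cite{Hyp}.
A gauge-fixing scheme for Kerr perturbations was recently built on the same kind of data \cite{SPM}.
These methods use nonradiative information, usually on the whole sphere, which is absent from the curvature waveform measured by an interferometer.
An unrestricted curvature waveform says nothing about $\beta$, because its shift is again a waveform; see Ref.~\cite{AS} for the status of this mode in the radiative phase space.
For a ringdown, the question is whether the factor $e^{-i\omega\beta}$ can turn one allowed angular pattern into another.
There are many allowed patterns, since the amplitudes, the mode labels, the spin and the velocity are all unknown.
We know of no earlier uniqueness theorem for this problem.

In this work, we solve it within linear perturbation theory.
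Theorem~\ref{th-ring} states that the ringdown of a Kerr black hole, on any open piece of null infinity, determines the frame up to a time translation, which is the best possible.
So supertranslated black holes share their frequencies, but they share no oscillating mode.
Theorem~\ref{th-full} determines the hair from complete waveforms, including the prompt response and the tail.
Theorem~\ref{th-mix} gives the sharp law of the mode mixing, and Theorem~\ref{th-det} gives the number of detectors needed for the proposal of Ref.~\cite{HLZ}.

The proofs associate entire functions with the angular patterns and compare their zeros.
Several ideas come from elsewhere.
That a far-field pattern is entire is M\"uller's theorem for the flat Helmholtz equation \cite{Muller}, and we prove a version for the Teukolsky equation.
Comparing zeros through Hadamard's theorem is standard in phase retrieval \cite{Phase}.
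Unknown direction-dependent shifts are also recovered, up to a translation, in tomography \cite{BB}.
The separation of position from spin uses Newman's view of spin as an imaginary displacement \cite{Newman}.

The paper is arranged as follows.
Sections~\ref{sec-bs} and \ref{sec-bh} recall the BMS transformation of a waveform and the perturbations of the Kerr black hole.
Section~\ref{sec-std} describes the angular patterns of the standard perturbations.
The supertranslated ones are treated in Sec.~\ref{sec-st}, and their detection in Sec.~\ref{sec-det}.
Section~\ref{sec-con} concludes.
Three appendices contain the estimates.

\subsection{Notations and conventions}

We set $G=c=1$, and modes vary as $e^{-i\omega u}$.
A point of the unit sphere is a unit vector $\bm n$.
The round metric is $\gamma_{AB}$, its derivative is $\sD_A$, and $\langle\cdot\rangle$ takes the symmetric traceless part.
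The complex dyad is $\bm e=\bm e_\theta+i\bm e_\phi$.
An overbar denotes complex conjugation, and a tilde labels a second black hole.

For a smooth function $f$ of spin weight $s$, $f_\ell$ is its projection on the harmonics ${}_sY_{\ell m}$ of degree $\ell$, and $\|\cdot\|$ is the $L^2$ norm.
We call $f$ band-limited if only finitely many $f_\ell$ are nonzero.
The operator $\eth$ obeys the Leibniz rule, and \cite{Goldberg}
\begin{equation}\label{eq-eth}
\eth\,{}_sY_{\ell m}=\sqrt{(\ell-s)(\ell+s+1)}\;{}_{s+1}Y_{\ell m}.
\end{equation}
For a constant vector $\bm q$, one has $\eth(\bm q\cdot\bm n)=-\bm q\cdot\bm e$ and $\eth^2(\bm q\cdot\bm n)=0$.
The angular momentum operators on spin-weighted functions are denoted by $\bm J$.
The set $U\subset S^2$ is always nonempty, open and connected.

\section{Asymptotically flat spacetimes}
\label{sec-bs}

In Bondi-Sachs coordinates, the angular metric is $r^2\gamma_{AB}+rc_{AB}+\cdots$, where $c_{AB}$ is the shear.
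Geodesic deviation measures its second time derivative.
By the \emph{waveform} we therefore mean the field of spin weight $-2$,
\begin{equation}
\Psi(u,\bm n)=\tfrac12\,\bar e^A\bar e^B\pd_u^2c_{AB},
\end{equation}
which is proportional to the leading part of the Weyl scalar $\Psi_4$.

A Kerr black hole of mass $M$ and angular momentum $M\bm a$ has a canonical frame $(\mathring u,\mathring{\bm n})$.
Here $\mathring u=t-r_*$, and $\mathring{\bm n}$ is the Boyer-Lindquist direction, with the spin pointing along an arbitrary axis.
In this frame the hole is at rest at the origin and the background shear vanishes \cite{MZ,HZ}.
Any other Bondi frame is given by a velocity $\bm v$ and a smooth real function $\beta(\bm n)$ of any size:
\begin{equation}
\mathring u=\frac{u+\beta(\bm n)}{\kappa(\bm n)},\qquad
\kappa=\frac{1-\bm v\cdot\bm n}{\sqrt{1-v^2}}.
\end{equation}
The direction $\mathring{\bm n}(\bm n)$ is given by aberration.
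The waveform becomes \cite{Boyle}
\begin{equation}\label{eq-tr}
\Psi(u,\bm n)=\kappa^{-3}e^{i\chi}\,\mathring\Psi(\mathring u,\mathring{\bm n}),
\end{equation}
where the dyad rotation $\chi(\bm n)$ depends only on $\bm v$.
A time translation of the hole adds a multiple of $\kappa$ to $\beta$.

The background shear in the new frame is $-2\sD_{\langle A}\sD_{B\rangle}\beta$, with dyad component $-2\eth^2\beta$.
We call it the \emph{soft hair}.
It equals the total displacement memory if the frame is the one in which the shear vanished before the event.
On $U$, the real solutions of $\eth^2\beta=0$ are exactly the translations $d_0+\bm d\cdot\bm n$.

\section{Black hole perturbation theory}
\label{sec-bh}

In the canonical frame, $\psi=(r-ia\cos\theta)^4\Psi_4$ obeys the Teukolsky equation \cite{Teuk}, which has separated solutions $e^{-i\omega t}R(r)S(\bm n)$.
The spheroidal harmonic $S$ is a smooth eigenfunction of the commuting operators $J_z$ and
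\begin{equation}\label{eq-T}
T_{\bm a}=\bm J^2-\omega^2(\bm a\cdot\bm n)^2-4\omega\,\bm a\cdot\bm n,
\end{equation}
where $z$ is the spin axis.
Let $m$ and $E$ be the eigenvalues.
The radial equation is
\begin{equation}\label{eq-rad}
\begin{split}
&\Delta^2(\Delta^{-1}R')'+VR=0,\\
&V=\frac{K^2+4i(r-M)K}{\Delta}-8i\omega r-\lambda,
\end{split}
\end{equation}
with $\Delta=r^2-2Mr+a^2$, $K=(r^2+a^2)\omega-am$ and $\lambda=E-2+a^2\omega^2-2am\omega$.
Its outgoing solution is normalized by $R^{\rm up}\sim r^3e^{i\omega r_*}$.

\subsection{Quasinormal modes}

A \emph{ringdown} is a nonzero finite sum of quasinormal modes.
Collecting the modes of equal frequency and applying Eq.~\eqref{eq-tr} gives
\begin{equation}\label{eq-ring}
\Psi=\kappa^{-3}e^{i\chi}\sum_j e^{-i\omega_j(u+\beta)/\kappa}F_j(\mathring{\bm n}).
\end{equation}
The $\omega_j$ are distinct and have $\im\omega_j<0$.
Each \emph{pattern} $F_j$ is a nonzero finite sum of spheroidal harmonics with parameters $(\omega_j,\bm a)$, with arbitrary coefficients.
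This allows for the degeneracy in $m$ at $\bm a=0$ and for any accidental degeneracy.
At $\bm a=\bm v=0$, Eq.~\eqref{eq-ring} is the time shift of Ref.~\cite{HLZ}.

\subsection{Outgoing perturbations}

An actual waveform is not a finite sum of modes, so we also consider
\begin{equation}
\psi=\int_{\mathbb R}\ud\omega\,e^{-i\omega t}\psi_\omega .
\end{equation}
We call this an \emph{outgoing perturbation} if, for each $\omega\ne0$, the field $\psi_\omega$ is smooth outside some sphere $r=r_0$, and its component there along each spheroidal harmonic $S_{\ell m}$ is a multiple $Z_{\ell m}R^{\rm up}_{\ell m}$ of the outgoing solution.
Nothing is assumed about the sources inside the sphere.
This is the form of the retarded solution when the sources and the initial data are confined to a worldtube.
Up to a constant factor, the waveform of a hole at rest is
\begin{equation}\label{eq-out}
\Psi=\int_{\mathbb R}\ud\omega\,e^{-i\omega(u+\beta)}F_\omega,\quad
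F_\omega=\sum_{\ell m}Z_{\ell m}S_{\ell m}.
\end{equation}
We call the perturbation \emph{transient} if $F_\omega(\bm n)$ is integrable in $\omega$ and continuous for $\omega\neq0$, for each $\bm n$.

\section{The standard perturbations on the celestial sphere}
\label{sec-std}

This section isolates the property of the patterns $F_j$ and $F_\omega$ that a supertranslation destroys.

\subsection{A generating function}

For a smooth spin-weighted function $f$, and a dyad at $\bm n$, define the formal power series
\begin{equation}
G_f(\bm n,\zeta)=\sum_{k\ge0}\frac{\zeta^k}{k!}\,\eth^kf(\bm n).
\end{equation}
A rotation of the dyad only changes the phases of $G_f$ and $\zeta$.
The Leibniz rule gives
\begin{equation}\label{eq-hom}
G_{fg}=G_fG_g,\qquad G_{\exp\varphi}=\exp G_\varphi,
\end{equation}
for a scalar $\varphi$.
If $f$ is band-limited, then $G_f$ is a polynomial by Eq.~\eqref{eq-eth}.
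If $y$ is an entire function, then
\begin{equation}\label{eq-line}
G_{y(\bm q\cdot\bm n)}=y\big(\bm q\cdot(\bm n-\zeta\bm e)\big).
\end{equation}

Let $\mathsf M_f(X)$ be the supremum of $|G_f|$ over all $\bm n$ and $|\zeta|\le X$, taken to be infinite if the series diverges there.
For $\rho>0$, we measure the decay of the multipoles and the growth of $G_f$ by
\begin{subequations}
\begin{gather}
\sigma_\rho(f)=\limsup_{\ell\to\infty}\ \ell\,\|f_\ell\|^{\rho/\ell},\\
\tau_\rho(f)=\limsup_{X\to\infty}X^{-\rho}\ln\mathsf M_f(X).
\end{gather}
\end{subequations}
Thus $\sigma_\rho$ is finite when $\|f_\ell\|\le C^\ell(\ell!)^{-1/\rho}$ for some $C$.
The two quantities are proportional, as shown in Appendix~\ref{app-a}.

\begin{lemma}\label{lem-growth}
For $f\ne0$, one has $\tau_\rho(f)=2^\rho\sigma_\rho(f)/(e\rho)$.
In particular, if $\sigma_\rho(f)<\infty$, then each $G_f(\bm n,\cdot)$ is an entire function of order at most $\rho$.
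\end{lemma}

\subsection{Admissible patterns}

We call $f$ \emph{admissible} if $\sigma_\rho(f)<\infty$ for some $\rho<2$.
This class is closed under sums and under complex conjugation.
Its members are real analytic, because their multipoles decay faster than any exponential.
So a nonzero admissible function is nonzero on a dense open set.

\begin{lemma}\label{lem-adm}
(a) Every spheroidal harmonic, with any complex $\omega$, is admissible.
(b) Every pattern $F_\omega$ of an outgoing perturbation, with real $\omega\ne0$, is admissible.
\end{lemma}

\begin{lemma}\label{lem-rig}
Let $\omega\ne0$, and let $F$ and $\tilde F$ be nonzero finite sums of spheroidal harmonics with parameters $(\omega,\bm a)$ and $(\omega,\tilde{\bm a})$.
If $\tilde F=e^{-i\omega\bm d\cdot\bm n}F$ with $\bm d$ real, then $\bm d=0$ and $\tilde{\bm a}=\pm\bm a$.
\end{lemma}

Lemmas~\ref{lem-adm}(a) and \ref{lem-rig} are proved in Appendix~\ref{app-b}, and Lemma~\ref{lem-adm}(b) in Appendix~\ref{app-c}.

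\section{Supertranslated perturbations}
\label{sec-st}

A supertranslation multiplies every pattern by an exponential of the same function, with the frequency in the exponent.
The zeros of $G_f$, on the other hand, have integer multiplicities.
These two facts constrain each other.

\begin{lemma}\label{lem-key}
Let $\nu_1,\nu_2$ be nonzero complex numbers with $\nu_1/\nu_2\notin\mathbb Q$.
For $i=1,2$, let $f_i$ and $\tilde f_i$ have finite $\sigma_\rho$, with $f_i\neq0$, and suppose that
\begin{equation}\label{eq-key}
\tilde f_i=e^{-i\nu_i\delta}f_i\quad\text{on }U
\end{equation}
for one smooth scalar $\delta$.
Then $\eth^k\delta=0$ on $U$ for every integer $k>\rho$.
\end{lemma}

\begin{proof}
Take $\bm n\in U$ at which neither $f_1$ nor $f_2$ vanishes.
By Lemma~\ref{lem-growth}, the quotients $q_i=G_{\tilde f_i}/G_{f_i}$ are meromorphic on the whole $\zeta$ plane.
They are regular and nonzero at $\zeta=0$.
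Equations~\eqref{eq-hom} and \eqref{eq-key} give $q_i=\exp(-i\nu_iG_\delta)$ as formal series, so
\begin{equation}
\frac{q_1'}{\nu_1q_1}=-iG_\delta'=\frac{q_2'}{\nu_2q_2}.
\end{equation}
The outer members are meromorphic functions with the same Taylor series, and hence they agree everywhere.
Their residues at any point are $p_1/\nu_1$ and $p_2/\nu_2$, where $p_1$ and $p_2$ are integers.
As $\nu_1/\nu_2$ is not rational, $p_1=p_2=0$.

So $G_{f_1}$ and $G_{\tilde f_1}$ are entire functions of order at most $\rho$ with the same zeros, counted with multiplicity.
By Hadamard's factorization theorem \cite{Boas}, $q_1$ is the exponential of a polynomial of degree at most $\rho$.
Then $G_\delta$ is such a polynomial, which is the claim at $\bm n$.
These points are dense in $U$, and continuity completes the proof.
\end{proof}

A single damped oscillating mode supplies both equations in \eqref{eq-key}.
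Indeed, for real $\delta$,
\begin{equation}\label{eq-conj}
\tilde F=e^{-i\omega\delta}F\quad\Longrightarrow\quad\bar{\tilde F}=e^{-i(-\bar\omega)\delta}\bar F .
\end{equation}
The ratio $-\omega/\bar\omega$ has modulus one, so it is rational only if $\omega$ is real or purely imaginary.

\subsection{The ringdown}

\begin{theorem}\label{th-ring}
Consider the ringdowns \eqref{eq-ring} of two Kerr black holes with arbitrary masses, spins, velocities, supertranslations and mode amplitudes.
Suppose that $\re\omega_j\ne0$ for at least one $j$, and that $\Psi=\tilde\Psi$ on $I\times U$ for some open interval $I$ of retarded time.
Then, for a real constant $d_0$,
\begin{equation}
\tilde{\bm v}=\bm v,\qquad\tilde{\bm a}=\pm\bm a,\qquad\beta-\tilde\beta=d_0\kappa\ \text{ on }U.
\end{equation}
The frequencies coincide, and $\tilde F_j=e^{-i\omega_jd_0}F_j$ on the whole sphere.
If, for some $j$, both $F_j$ and $\tilde F_j$ are single spheroidal harmonics, then $\tilde{\bm a}=\bm a$.
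\end{theorem}

\begin{proof}
On a dense open subset of $U$, none of the patterns vanishes.
Exponentials with distinct frequencies are linearly independent on $I$, so the sets $\{\omega_j/\kappa\}$ and $\{\tilde\omega_j/\tilde\kappa\}$ coincide there.
The continuous function $\tilde\kappa/\kappa$ thus takes finitely many values, and it is constant on $U$.
Both $\kappa$ and $\tilde\kappa$ are affine in $\bm n$, so $\tilde{\bm v}=\bm v$ and $\tilde\kappa=\kappa$.
After relabeling, $\tilde\omega_j=\omega_j$.

The two waveforms now share $\mathring{\bm n}$ and $\chi$.
Regard $\delta=(\beta-\tilde\beta)/\kappa$ as a function of $\mathring{\bm n}$.
Then $\tilde F_j=e^{-i\omega_j\delta}F_j$ on the image of $U$.
Choose $j$ with $\re\omega_j\ne0$.
Lemmas~\ref{lem-adm}(a) and \ref{lem-key}, together with Eq.~\eqref{eq-conj}, give $\eth^2\delta=0$.
Hence $\delta=d_0+\bm d\cdot\mathring{\bm n}$ on the image of $U$.

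By analyticity, $\tilde F_j=e^{-i\omega_j(d_0+\bm d\cdot\mathring{\bm n})}F_j$ on the whole sphere, for every $j$.
Lemma~\ref{lem-rig} gives $\bm d=0$ and $\tilde{\bm a}=\pm\bm a$.

Finally, suppose that $F_j$ is an eigenfunction of both $T_{\bm a}$ and $T_{-\bm a}$.
Then it is an eigenfunction of their difference $-8\omega_j\bm a\cdot\mathring{\bm n}$, which forces $\bm a=0$.
\end{proof}

The constant $d_0$ can always be absorbed into the amplitudes, so it cannot be determined.
The theorem fixes the translation part of $\beta$, that is, the position of the hole, as well as its hair.
It makes no claim about the mass, which has to be read from the frequencies in the usual way.

The proof can be turned into a formula.
Work in the rest frame, which the frequencies determine.
Let $H=e^{-i\omega\beta}F$ be the observed coefficient of $e^{-i\omega u}$, with $\re\omega\ne0$, and fix $\bm n$ with $H(\bm n)\ne0$.
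By Eq.~\eqref{eq-hom}, $\beta$ cancels from the combination
\begin{equation}\label{eq-inv}
\mathcal I(\zeta)=\bar\omega\frac{G_H'}{G_H}+\omega\frac{G_{\bar H}'}{G_{\bar H}}
=\bar\omega\frac{G_F'}{G_F}+\omega\frac{G_{\bar F}'}{G_{\bar F}}.
\end{equation}
So the series $\mathcal I$, computed from the data, converges near zero and continues to a meromorphic function.
Its residue at a pole $\zeta_k$ is $p_k\bar\omega+\hat p_k\omega$, where $p_k$ and $\hat p_k$ are the orders of vanishing of $G_F$ and $G_{\bar F}$.
Since $\omega$ and $\bar\omega$ are linearly independent over $\mathbb R$, the residue determines $p_k$.
Hadamard's theorem, for order less than two, gives $(\ln G_F)''(0)=-\sum_kp_k/\zeta_k^2$.
Differentiating $\ln G_H=-i\omega G_\beta+\ln G_F$ twice, we obtain
\begin{equation}\label{eq-formula}
\eth^2\beta=\frac{i}{\omega}\left[\frac{\eth^2H}{H}-\left(\frac{\eth H}{H}\right)^2+\sum_k\frac{p_k}{\zeta_k^2}\right].
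\end{equation}
This gives the soft hair in the direction $\bm n$ from the derivatives of one mode in that direction.
It requires no knowledge of $M$, $\bm a$, the mode labels or the amplitudes.

\subsection{Complete waveforms}

\begin{theorem}\label{th-full}
Consider nonzero transient outgoing perturbations of two Kerr black holes at rest, with arbitrary masses, spins and supertranslations.
If $\Psi=\tilde\Psi$ on $\mathbb R\times U$, then $\eth^2\beta=\eth^2\tilde\beta$ on $U$.
\end{theorem}

\begin{proof}
By the uniqueness of the Fourier transform in Eq.~\eqref{eq-out}, $\tilde F_\omega=e^{-i\omega(\beta-\tilde\beta)}F_\omega$ on $U$ for every $\omega\ne0$.
By continuity, $F_\omega\ne0$ on some interval of frequencies.
Choose two of them with an irrational ratio, and apply Lemmas~\ref{lem-adm}(b) and \ref{lem-key}.
\end{proof}

The same proof covers a discrete spectrum that contains two incommensurate frequencies.
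A common boost can be added with Eq.~\eqref{eq-tr}.
Here a spatial translation is left open.
In flat space, which the proof includes, moving the source produces exactly this freedom.

A periodic signal is not enough.
Let $\omega$ be real, put $x=\cos\theta$, and take
\begin{equation}
F=(1+ix)\,{}_{-2}Y_{22},\qquad\tilde F=(1-ix)\,{}_{-2}Y_{22}.
\end{equation}
Both are band-limited, so both are patterns of outgoing Schwarzschild perturbations.
Yet $\tilde F=e^{-i\omega\delta}F$ with $\delta=(2/\omega)\arctan x$, which is not a translation.
Lemma~\ref{lem-key} therefore needs a second frequency, and for a single quasinormal mode it is the damping that provides it.

\subsection{Spherical decomposition}

Reference~\cite{HLZ} expressed the multipoles of a supertranslated mode as Clebsch-Gordan sums.
We now find how fast they decay.

\begin{theorem}\label{th-mix}
Let $F\ne0$ be admissible, let $\omega$ be neither real nor purely imaginary, and put $H=e^{-i\omega\beta}F$.

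(a) If $\beta$ is a translation, then $H$ is admissible.

(b) If the highest multipole of $\beta$ is $L\ge2$, then
\begin{equation}\label{eq-mix}
\limsup_{\ell\to\infty}\ \ell\,\|H_\ell\|^{L/\ell}=\frac{eL|\omega|}{2^LL!}\max_{S^2}|\eth^L\beta|>0.
\end{equation}

(c) If $\beta$ is not band-limited, then $\sigma_\rho(H)=\infty$ for every $\rho$.
\end{theorem}

\begin{proof}
We have $G_H=\exp(-i\omega G_\beta)G_F$.
In case (a), $G_\beta$ is affine in $\zeta$, and Lemma~\ref{lem-growth} gives the claim.

In case (b), $G_\beta$ is a polynomial with coefficients bounded in $\bm n$ and with leading term $\zeta^L\eth^L\beta/L!$.
Since $F$ is admissible, $\tau_L(F)=0$.
Hence
\begin{equation}\label{eq-tau}
\tau_L(H)\le|\omega|\max_{S^2}|\eth^L\beta|/L!.
\end{equation}
Now fix $\bm n$ with $F(\bm n)\ne0$.
The function $G_F(\bm n,\cdot)$ is nonzero and entire of order less than two.
By the minimum modulus theorem \cite{Titch}, there are $\rho<2$ and arbitrarily large circles $|\zeta|=X$ on which $|G_F|\ge\exp(-X^\rho)$.
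Maximizing $|G_H|$ on these circles gives $\tau_L(H)\ge|\omega\,\eth^L\beta(\bm n)|/L!$.
Such points are dense, so Eq.~\eqref{eq-tau} is an equality.
Lemma~\ref{lem-growth} converts it into Eq.~\eqref{eq-mix}.

For (c), suppose that $\sigma_\rho(H)<\infty$, where we may take $\rho\ge2$.
Lemma~\ref{lem-key} and Eq.~\eqref{eq-conj} give $\eth^k\beta=0$ on the sphere for $k>\rho$.
Then $\beta$ is band-limited by Eq.~\eqref{eq-eth}.
\end{proof}

Thus a mode of a hole at rest is admissible exactly when the hole has no soft hair.
Any hair, however small, populates infinitely many multipoles and changes their rate of decay.
For example, $\beta=b\cos^2\theta$ gives $\sigma_2(H)=e|\omega b|/2$, for every spin and every oscillating mode.
This example also shows that the bound $\rho<2$ in the definition of admissibility cannot be relaxed to $\rho\le2$.

\section{Detection}
\label{sec-det}

The proposal of Ref.~\cite{HLZ} uses finitely many interferometers around the hole.
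That work set $m=0$, so that the angular pattern was known.
In general the pattern is unknown and can imitate a phase shift.

Consider the dominant sector of a Schwarzschild black hole at rest.
There are $N_\omega$ known frequencies, each with a pattern $F_j$ in the five-dimensional complex space $\mathcal V$ of $\ell=2$ harmonics.
Detectors in distinct directions $\bm n_k$ record both polarizations, so the data are the numbers $e^{-i\omega_j\beta(\bm n_k)}F_j(\bm n_k)$.
As in Ref.~\cite{HLZ}, their distances are known and their clocks are synchronized in some Bondi frame, relative to which $\beta$ is defined.

\begin{theorem}\label{th-det}
(a) With at most five detectors, the data of any such ringdown are reproduced exactly by a black hole with any other supertranslation, including none.

(b) With six detectors and $N_\omega\ge3$, the data determine the differences $\beta(\bm n_k)-\beta(\bm n_1)$, unless $(F_1,\dots,F_{N_\omega})$ lies in a set of measure zero.
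\end{theorem}

\begin{proof}
Choose a polar axis that avoids the detectors, and put $\xi=\tan(\theta/2)e^{-i\phi}$.
The elements of $\mathcal V$ are $\cos^4(\theta/2)e^{2i\phi}$ times the polynomials of degree at most four in $\xi$.
By Lagrange interpolation, their values at five distinct points are arbitrary.
This proves (a).

At six points, the values satisfy exactly one linear relation $\sum_k\alpha_kF(\bm n_k)=0$, and every $\alpha_k$ is nonzero.
Suppose that $\tilde\beta$ also fits the data, and put $\delta_k=\beta(\bm n_k)-\tilde\beta(\bm n_k)$.
A time translation sets $\delta_1=0$.
Then
\begin{equation}\label{eq-six}
\sum_{k=1}^6\alpha_ke^{-i\omega_j\delta_k}F_j(\bm n_k)=0\quad\text{for each }j.
\end{equation}
If $(\delta_2,\dots,\delta_6)\ne0$, the six exponentials are not all equal, because $\im\omega_j\ne0$.
So Eq.~\eqref{eq-six} confines each $F_j$ to a complex hyperplane of $\mathcal V$.
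The solutions $(\delta_k,F_j)$ therefore form a smooth vector bundle over $\mathbb R^5\setminus\{0\}$, of total real dimension $5+8N_\omega$.
For $N_\omega\ge3$ this is less than $10N_\omega$, the real dimension of $\mathcal V^{N_\omega}$.
The projection of the bundle to $\mathcal V^{N_\omega}$ then has measure zero.
\end{proof}

A displacement of the hole accounts for at most three of the five differences, so at least two combinations test for hair.
The fundamental mode, its mirror mode and one overtone already provide three frequencies.
Part (a) also applies to five or fewer lensed images, since each samples the pattern in one direction.

\section{Conclusion}
\label{sec-con}

A supertranslation preserves the quasinormal frequencies, but we have shown that its effect on the modes cannot be undone by changing the black hole or its excitation.
One damped oscillating mode, on any patch of the sky, determines the velocity, the spin axis, the spin parameter and the supertranslation on that patch, up to a time translation.
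The complete waveform of a transient perturbation determines the soft hair as well.
The hair leaves a definite signature in the high multipoles, and six detectors are the fewest that can reveal it in the quadrupolar Schwarzschild ringdown.

These results are exact in the supertranslation and the spin, and linear in the perturbation.
They concern noiseless data.
Equation~\eqref{eq-formula} involves analytic continuation, and we have not estimated its sensitivity to noise.
Nonlinear sources extend to infinity and are not covered by Lemma~\ref{lem-adm}(b).
Both questions are left open.

\appendix

\section{Multipoles and the generating function}
\label{app-a}

We prove Lemma~\ref{lem-growth}.
Put $g_k=\max|\eth^kf|/k!$ and $\hat G(X)=\sum_kg_kX^k$.
Cauchy's estimate gives, for any $b>1$,
\begin{equation}
\mathsf M_f(X)\le\hat G(X)\le\frac{b}{b-1}\,\mathsf M_f(bX).
\end{equation}
The classical formula for the type of a power series \cite{Boas} then gives $e\rho\,\tau_\rho(f)=\limsup_k k\,g_k^{\rho/k}$.
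It remains to show that this upper limit is $2^\rho\sigma_\rho(f)$.

Let $q=k+s$, with $k$ large.
By Eq.~\eqref{eq-eth}, $\eth^kf_\ell=0$ for $\ell<q$, and otherwise
\begin{equation}
\|\eth^kf_\ell\|^2=\frac{(\ell+q)!}{(\ell-q)!}\,\frac{(\ell-s)!}{(\ell+s)!}\,\|f_\ell\|^2 .
\end{equation}
The second factor lies between two fixed powers of $\ell$.
Also, $\sqrt{(2q)!}/k!=2^ke^{o(k)}$.
The term $\ell=q$ alone gives $g_k\ge2^ke^{o(k)}\|f_q\|$, so the upper limit is at least $2^\rho\sigma_\rho(f)$.

For the converse, take $\sigma>\sigma_\rho(f)$ and $\epsilon>0$, and write $\ell=q+j$.
For large $q$, one has $\|f_\ell\|\le(\sigma/q)^{(q+j)/\rho}$.
The binomial theorem gives
\begin{equation}
\frac{(2q+j)!}{j!}\le(2q)!\,(1+\epsilon)^{2q}(1+1/\epsilon)^j.
\end{equation}
By the addition theorem, the maximum of a harmonic of degree $\ell$ is at most $\sqrt{(2\ell+1)/4\pi}$ times its norm.
For large $q$, the sum over $j$ is dominated by a geometric series with polynomial weights, and
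\begin{equation}
g_k\le2^k(1+\epsilon)^ke^{o(k)}(\sigma/q)^{q/\rho}.
\end{equation}
Letting $\epsilon\to0$ and $\sigma\to\sigma_\rho(f)$ finishes the proof.

\section{The growth of spheroidal harmonics}
\label{app-b}

Put $x=\hat{\bm z}\cdot\bm n$, $c=a\omega$ and $\ell_0=\max(|m|,2)$.
A spheroidal harmonic has the form $S=B\,y(x)$, where $B={}_{-2}Y_{\ell_0m}$ and
\begin{equation}
\begin{split}
&(1-x^2)y''+\big[|m+2|-|m-2|-2(\ell_0+1)x\big]y'\\
&\quad+\big[c^2x^2+4cx+E-\ell_0(\ell_0+1)\big]y=0.
\end{split}
\end{equation}
The solution is regular at $x=\pm1$, the only finite singular points, so $y$ is entire.
By Eqs.~\eqref{eq-hom} and \eqref{eq-line},
\begin{equation}\label{eq-GS}
G_S=G_B\;y\big(\hat{\bm z}\cdot(\bm n-\zeta\bm e)\big),
\end{equation}
where $G_B$ is a polynomial.

If $c=0$, then $y$ is a polynomial.
Otherwise, infinity is an irregular singular point of rank one.
The plane is then covered by finitely many sectors, each with a basis of solutions asymptotic to $e^{\pm cx}$ times powers of $x$ \cite{Olver}.
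In both cases, for some constants $C$ and $p$,
\begin{equation}\label{eq-up}
|y(x)|\le C(1+|x|)^p\max_\pm|e^{\pm cx}|.
\end{equation}
So $\tau_1(S)<\infty$, which proves Lemma~\ref{lem-adm}(a).

We also need a lower bound.
Consider the indicator $h(\alpha)=\limsup_{X\to\infty}X^{-1}\ln|y(Xe^{i\alpha})|$.
By the asymptotic forms, it equals $\pm\re(ce^{i\alpha})$ wherever this is nonzero.
The indicator of a nonzero entire function of exponential type is continuous and satisfies $h(\alpha)+h(\alpha+\pi)\ge0$ \cite{Boas}.
Hence the sign is constant on each of the two half-planes, and $h=-|\re(ce^{i\alpha})|$ is excluded if $c\ne0$.
There is therefore one sign $\varepsilon=\pm1$ such that
\begin{equation}\label{eq-low}
h(\alpha)\ge\re(\varepsilon ce^{i\alpha})\quad\text{for all }\alpha .
\end{equation}

We now prove Lemma~\ref{lem-rig}.
Some polynomial $P$ in $T_{\bm a}$ and $J_z$ maps $F$ to a single nonzero harmonic $S$.
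For a real vector $\bm b$, put $\bm q=\omega(\bm b-i\bm d)$.
Then
\begin{equation}
e^{\bm q\cdot\bm n}S=\big(e^{\bm q\cdot\bm n}Pe^{-\bm q\cdot\bm n}\big)\,e^{\omega\bm b\cdot\bm n}\tilde F .
\end{equation}
The operator in parentheses is a polynomial in the components of $\bm J$ and $\bm n$.
It changes $\ell$ by a bounded amount, with coefficients that grow polynomially in $\ell$.
So it cannot increase $\sigma_1$, and Lemma~\ref{lem-growth} gives
\begin{equation}\label{eq-comp}
\tau_1(e^{\bm q\cdot\bm n}S)\le\tau_1(e^{\omega\bm b\cdot\bm n}\tilde F).
\end{equation}

Apply Eqs.~\eqref{eq-GS} and \eqref{eq-up} to each term of $\tilde F$.
A real vector $\bm p$ has $|\bm p\cdot\bm e|\le|\bm p|$, so the right side of Eq.~\eqref{eq-comp} is at most $|\omega|\max_\pm|\bm b\pm\tilde{\bm a}|$.

For the left side, take $\bm n$ off the axis, so that $B(\bm n)\neq0$ and $\hat{\bm z}\cdot\bm e\neq0$.
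The indicator is unchanged by a shift of the argument or by a nonzero polynomial factor.
Equations~\eqref{eq-GS} and \eqref{eq-low}, with the best choice of $\arg\zeta$, bound the left side below by $|\omega|\,|(\varepsilon\bm a+\bm b-i\bm d)\cdot\bm e|$.
By continuity this bound holds for every $\bm n$.
If $\bm n$ is normal to real vectors $\bm p$ and $\bm d$, then
\begin{equation}
|(\bm p-i\bm d)\cdot\bm e|^2=p^2+d^2+2\bm n\cdot(\bm p\times\bm d).
\end{equation}
One of the two orientations of $\bm n$ makes the last term nonnegative.
Choosing $\bm b=\varepsilon\bm a$, we find
\begin{equation}
4a^2+d^2\le a^2+\tilde a^2+2|\bm a\cdot\tilde{\bm a}|.
\end{equation}
The same inequality holds with $\bm a$ and $\tilde{\bm a}$ exchanged.
Their sum reads $d^2+\min_\pm|\bm a\pm\tilde{\bm a}|^2\le0$, which proves Lemma~\ref{lem-rig}.

\section{The far field of an outgoing perturbation}
\label{app-c}

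We prove Lemma~\ref{lem-adm}(b).
Fix a real $\omega\ne0$.
The constants $C$ may change from line to line, but they do not depend on $\ell$ or $m$.

\emph{The angular equation.}
The operator $W=T_{\bm a}-\bm J^2$ is self-adjoint, has norm at most $w=c^2+4|c|$, and changes the degree by at most two.
By the min-max principle, there is an orthonormal basis $S_{\ell m}$ of eigenfunctions with $|E_{\ell m}-\ell(\ell+1)|\le w$.
Let $\Pi_L$ project on the degrees $L$ and higher.
Then
\begin{equation}
(\bm J^2-E_{\ell m})\Pi_LS_{\ell m}=-\Pi_LW\Pi_{L-2}S_{\ell m}.
\end{equation}
For $L=\ell+k$ with $k^2\ge\max(2w,4)$, one has $L(L+1)-E_{\ell m}\ge k^2/2$.
So $\|\Pi_LS_{\ell m}\|\le2wk^{-2}\|\Pi_{L-2}S_{\ell m}\|$, and induction gives
\begin{equation}\label{eq-tail}
\|\Pi_{\ell+k}S_{\ell m}\|\le C^{k+1}/k!\quad\text{for all }k\ge0.
\end{equation}

\emph{The radial equation.}
The function $Y=\Delta^{-1/2}R^{\rm up}$ obeys $Y''+QY=0$, where $Q=V/\Delta-\Delta^{1/2}(\Delta^{-1/2})''$.
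We have $K/\Delta=\omega+(2M\omega r-am)/\Delta$ and $\lambda=\ell^2+O(\ell)$.
Hence, for large complex $r$ and uniformly in $|m|\le\ell$,
\begin{equation}
Q=\omega^2+\frac{4M\omega^2-4i\omega}{r}-\frac{\ell^2}{r^2}
+O\left(\frac{\ell}{|r|^2}+\frac{\ell^2}{|r|^3}\right).
\end{equation}
Up to a constant phase, $Y\sim r^{2+2iM\omega}e^{i\omega r}$.
This form, and its derivative, remain valid in the quadrant between the positive real axis and the ray $r=i\eta\operatorname{sgn}\omega$, $\eta>0$ \cite{Olver}.
On that ray,
\begin{equation}
\frac{\ud^2Y}{\ud\eta^2}=QY,\qquad|Y|\sim e^{-\pi M|\omega|}\eta^2e^{-|\omega|\eta}.
\end{equation}
Put $N=3\ell/4$.
There are $\eta_0>r_0$ and $\ell_1$ such that, for $\eta\ge\eta_0$ and $\ell\ge\ell_1$,
\begin{equation}\label{eq-reQ}
\re Q\ge\omega^2-\frac{4|\omega|}{\eta}+\frac{N^2+2}{\eta^2}.
\end{equation}

We compare $v=|Y|$ with
\begin{equation}
\varphi=\eta^2e^{-|\omega|\eta}(1+b/\eta)^N,\qquad b=\frac{N}{2|\omega|}.
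\end{equation}
Primes now denote $\ud/\ud\eta$.
With $\vartheta=b/(\eta+b)\in(0,1)$, differentiation gives
\begin{equation}
\begin{split}
&\eta^2\left(\frac{\varphi''}{\varphi}-\omega^2+\frac{4|\omega|}{\eta}\right)\\
&\quad=N^2(1-\vartheta+\vartheta^2)-N\vartheta(2+\vartheta)+2\le N^2+2.
\end{split}
\end{equation}
So $\varphi''\le(\re Q)\varphi$ by Eq.~\eqref{eq-reQ}.
On the other hand, $v''\ge(\re Q)v$ wherever $Y\ne0$.

On the largest interval $(\eta_1,\infty)\subset(\eta_0,\infty)$ free of zeros of $Y$, the function $v'\varphi-v\varphi'$ is therefore nondecreasing.
It tends to zero at infinity, so it is nonpositive, and $v/\varphi$ is at least its limit $e^{-\pi M|\omega|}$.
This excludes a zero at $\eta_1$, so $\eta_1=\eta_0$, and
\begin{equation}
v(\eta_0)\ge e^{-\pi M|\omega|}\varphi(\eta_0)\ge C^{-\ell}(\ell!)^{3/4}.
\end{equation}

On the quarter circle that joins this point to $r=\eta_0$, one has $|Q|\le C\ell^2$.
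By Gronwall's inequality, the norm of $(Y,\ell^{-1}\pd_rY)$ changes along it by a factor of at most $C^\ell$.
Thus $|Y|+|\pd_rY|\ge C^{-\ell}(\ell!)^{3/4}$ at $r=\eta_0$.
At that radius, $Z_{\ell m}Y$ and $Z_{\ell m}\pd_rY$ are the expansion coefficients of the smooth functions $\Delta^{-1/2}\psi_\omega$ and $\pd_r(\Delta^{-1/2}\psi_\omega)$.
They are bounded, by Bessel's inequality.
We conclude that
\begin{equation}\label{eq-Z}
|Z_{\ell m}|\le C^\ell(\ell!)^{-3/4}.
\end{equation}

\emph{The pattern.}
Equations~\eqref{eq-tail} and \eqref{eq-Z} give
\begin{equation}
\|(F_\omega)_L\|\le\sum_{\ell\le L}\frac{C^{L}}{(\ell!)^{3/4}(L-\ell)!}+\sum_{\ell>L}\frac{C^\ell}{(\ell!)^{3/4}}.
\end{equation}
Since $\ell!\,(L-\ell)!\ge2^{-L}L!$, the right side is at most $C^L(L!)^{-3/4}$.
So $\sigma_{4/3}(F_\omega)<\infty$, and $F_\omega$ is admissible.

\begin{thebibliography}{99}
\bibitem{BMS} H.~Bondi, M.~G.~J.~van der Burg, and A.~W.~K.~Metzner, Proc. R. Soc. A \textbf{269}, 21 (1962); R.~K.~Sachs, Phys. Rev. \textbf{128}, 2851 (1962).
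\bibitem{SZ} A.~Strominger and A.~Zhiboedov, JHEP \textbf{01} (2016) 086.
\bibitem{HPS} S.~W.~Hawking, M.~J.~Perry, and A.~Strominger, Phys. Rev. Lett. \textbf{116}, 231301 (2016).
\bibitem{CL} G.~Comp\`ere and J.~Long, arXiv:1602.05197.
\bibitem{HLZ} S.~Hou, K.~Lin, and Z.-H.~Zhu, \emph{Finitely supertranslated Schwarzschild black hole and its perturbations}, arXiv:2410.12310.
\bibitem{Boyle} M.~Boyle, Phys. Rev. D \textbf{93}, 084031 (2016).
\bibitem{KB} B.~J.~Kelly and J.~G.~Baker, arXiv:1212.5553.
\bibitem{MZ} L.~Maga\~na Zertuche \emph{et al.}, arXiv:2110.15922.
\bibitem{HZ} S.~Hou and Z.-H.~Zhu, arXiv:2603.12670.
\bibitem{Mitman} K.~Mitman \emph{et al.}, arXiv:2105.02300 and arXiv:2208.04356.
\bibitem{Khairnar} A.~Khairnar \emph{et al.}, arXiv:2603.24661.
\bibitem{Hyp} \emph{Hyperboloidal evolution of binary black hole systems}, arXiv:2612.09955.
\bibitem{SPM} A.~Spiers, A.~Pound, and J.~Moxon, arXiv:2606.24816.
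\bibitem{AS} R.~Andrade e Silva and S.~Speziale, arXiv:2605.13804.
\bibitem{Muller} C.~M\"uller, J. Rational Mech. Anal. \textbf{4}, 235 (1955).
\bibitem{Phase} E.~J.~Akutowicz, Trans. Am. Math. Soc. \textbf{83}, 179 (1956); A.~Walther, Opt. Acta \textbf{10}, 41 (1963); P.~Jaming, Appl. Comput. Harmon. Anal. \textbf{37}, 413 (2014); for a review, P.~Grohs, S.~Koppensteiner, and M.~Rathmair, arXiv:1901.07911.
\bibitem{BB} S.~Basu and Y.~Bresler, IEEE Trans. Image Process. \textbf{9}, 1094 (2000).
\bibitem{Newman} E.~T.~Newman, J. Math. Phys. \textbf{14}, 774 (1973).
\bibitem{Goldberg} J.~N.~Goldberg \emph{et al.}, J. Math. Phys. \textbf{8}, 2155 (1967).
\bibitem{Teuk} S.~A.~Teukolsky, Astrophys. J. \textbf{185}, 635 (1973).
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions} (Academic Press, 1954), Chaps.~2 and 5.
\bibitem{Titch} E.~C.~Titchmarsh, \emph{The Theory of Functions}, 2nd ed. (Oxford University Press, 1939), Sec.~8.7.
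\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chap.~7.
\end{thebibliography}

\end{document}
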